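\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\tcY}{\widetilde{\mathcal{Y}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
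\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Mirror symmetric Gamma via Brion]{Mirror symmetric Gamma conjecture for toric orbifolds via Brion's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be a projective toric orbifold satisfying the weak Fano condition. We give a short proof that the quantum cohomology central charge of a line bundle on $\cX$ is the oscillatory integral over its SYZ mirror cycle. Replacing each exponential $e^{-X}$ by $(1-X/d)^d$ turns the integral over the positive real locus into an integral over a moment polytope. Brion's formula evaluates it as a finite sum, which tends to the central charge of the structure sheaf by Gauss's limit formula for the Gamma function. The other line bundles follow from the identity theorem in one variable.
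\end{abstract}

\maketitle

\section{Introduction}

The mirror of an $n$-dimensional toric Fano orbifold $\cX$ is a Laurent polynomial $W=X_1+\dots+X_r$ on $(\bC^*)^n$. The mirror symmetric Gamma conjecture expresses its oscillatory integrals through the Gamma class and the $I$-function of $\cX$:
\begin{equation}\label{eq:main}
\int_F e^{-W/z}\,\Omega=z^n\bigl(\tGamma(T\cX)\,\tch(\cL),\,I^\cX(t,-z)\bigr).
\end{equation}
Here $\cL$ is a line bundle, $F$ is its mirror cycle, $\Omega$ is the invariant volume form, and the bracket is the orbifold Poincar\'e pairing.

Iritani \cite{Iri09} proved \eqref{eq:main}, and Fang \cite{Fang} identified $F$ with the characteristic cycle provided by the coherent-constructible correspondence. Both proofs show that an equivariant version of the integral solves a GKZ system, use that the fixed point components of the $I$-function are a basis of solutions, and then determine the coefficients. Aleshkin, Fang and Wang \cite[Theorems 4.5 and 5.5]{AFW} gave a proof without differential equations. They write the integral as a multiple Mellin--Barnes integral by Fourier inversion, evaluate it by adapting the iterated contour deformations of Aleshkin and Liu \cite{AL}, and transport the cycle in the local system of relative homology groups.

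In this paper we prove these two theorems by computing the integral directly. For $\cL=\cO$ and real $t$, the cycle $F$ is the positive real locus, and
\begin{equation}\label{eq:idea}
\int_F e^{-W/z}\,\Omega=\lim_{d\to\infty}\int_{\{0<X_i\le dz\}}\ \prod_{i=1}^r\Bigl(1-\frac{X_i}{dz}\Bigr)^d\,\Omega .
\end{equation}
In logarithmic coordinates the domain on the right is a polytope, and the integrand is a finite sum of exponentials of affine functions. The weak Fano condition guarantees that the normal fan of this polytope remains the fan of $\cX$ as $d$ grows. After a generic character is inserted, Brion's formula writes the integral as a sum over the vertices, that is, over the torus fixed points of $\cX$. Each facet through a vertex contributes a factor
\begin{equation}\label{eq:gauss}
\Gamma_d(\xi):=d^{\,\xi}\sum_{m=0}^d\binom dm\frac{(-1)^m}{\xi+m}=\frac{d!\,d^{\,\xi}}{\xi(\xi+1)\cdots(\xi+d)},
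\end{equation}
and $\Gamma_d(\xi)\to\Gamma(\xi)$ by Gauss's formula. The limit of the vertex sum is, term by term, the fixed point expansion of the right side of \eqref{eq:main}.

For a general line bundle and complex $t$, the mirror cycle has bounded imaginary part. We replace the $\ii$ in its parametrization by a variable $\zeta$. The integral is holomorphic in $\zeta$, and for small real $\zeta$ the cycle covers the positive real locus with degree one. So the general case of \eqref{eq:main} follows from the special one (Theorems \ref{thm:flat} and \ref{thm:syz}).

Beyond elementary analysis and topology, the proof uses only Brion's formula and the localization formula, stated in \eqref{eq:brion} and \eqref{eq:loc}. It needs no differential equation, multidimensional residue or local system, and a single estimate controls all the series. We assume only the weak Fano condition of \cite{Iri09,Fang}, which is the second of the two hypotheses in \cite[Assumption 2.1]{AFW}.

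\begin{remark*}
The closest precedent for \eqref{eq:idea} that we know is Givental's approximation of the loop space by spaces of polynomial loops \cite{Giv}. Galkin and Iritani \cite[Section 5]{GI} use it to derive the oscillatory integral and the Gamma class of projective space heuristically; see also \cite{GLO} and \cite[Section 1.3]{Iri25}. Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS} obtain the Gamma class in the leading asymptotics of periods from volumes of polytopes. Our vertex series are the $\Gamma$-series of \cite{GKZ}. Two devices are taken from \cite{Iri09}: computing equivariantly first, and trading a line bundle for an imaginary shift of $t$. The family of cycles in Section \ref{sec:cycles} is that of \cite{AFW}.
\end{remark*}

\subsection{Outline}
Section \ref{sec:toric} sets up the toric data and the A-model central charge. Section \ref{sec:lg} introduces the mirror and its polytopes. The integral over the real locus is computed in Section \ref{sec:integral}, and the SYZ cycles are treated in Section \ref{sec:cycles}. Appendix \ref{app} contains the estimate that justifies the limit $d\to\infty$.

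\section{Toric notation}\label{sec:toric}

Our conventions for toric orbifolds and central charges are those of \cite[Section 3.1]{Iri09} and \cite[Section 2]{AFW}.

\subsection{The stacky fan}
Let $N\cong\bZ^n$ be a lattice with dual $M$, and let $\Si$ be a complete simplicial fan in $N_\bR$. Choose nonzero vectors $b_1,\dots,b_{r'}\in N$, one on each ray, and further vectors $b_{r'+1},\dots,b_r$ so that all the $b_i$ together generate $N$. Let
\[
\bL=\Bigl\{\beta=(\beta_1,\dots,\beta_r)\in\bZ^r:\ \sum_i\beta_ib_i=0\Bigr\},
\]
and define $D_i\in\bL^\vee$ by $\pair{D_i}{\beta}=\beta_i$. The toric orbifold $\cX$ is the quotient by $G=\bL\otimes\bC^*$ of the open subset of $\bC^r$ determined by $\Si$ \cite{BCS}. The $i$-th coordinate hyperplane gives a divisor $\cD_i$, which is empty for $i>r'$. We write $\bar D_i\in H^2(\cX)$ for its class, and extend $D_i\mapsto\bar D_i$ to a linear map $t\mapsto\bar t$ on $\bL^\vee_\bC$.

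We identify a cone of $\Si$ with the set of indices $i\le r'$ of its rays. Thus the condition $j\notin\si$ includes every $j>r'$. For a maximal cone $\si\in\Si(n)$ and $s\in N_\bC$, define $s^\si\in\bC^r$ by
\[
s=\sum_{i\in\si}s_i^\si b_i,\qquad s_j^\si=0\quad(j\notin\si).
\]
The fixed point attached to $\si$ has an isotropy group $G_\si$ of order $[N:\sum_{i\in\si}\bZ b_i]$.

\subsection{Curve classes and the extended K\"ahler cone}
For $\si\in\Si(n)$, the $D_j$ with $j\notin\si$ are a basis of $\bL_\bQ^\vee$. Let $\{\gamma^{\si,j}\}_{j\notin\si}$ be the dual basis of $\bL_\bQ$. Put
\[
\bK_{\eff,\si}=\sum_{j\notin\si}\bZ_{\ge0}\,\gamma^{\si,j}=\{\beta\in\bL_\bQ:\beta_j\in\bZ_{\ge0}\text{ for }j\notin\si\},\qquad
\bK_\eff=\bigcup_\si\bK_{\eff,\si}.
\]
The extended K\"ahler cone consists of the elements of $\bL^\vee_\bR$ that are positive on every $\gamma^{\si,j}$.

\begin{assumption}[weak Fano condition]\label{ass}
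The extended K\"ahler cone is nonempty, and its closure contains $\hat\rho=D_1+\dots+D_r$. In particular $\pair{\hat\rho}{\beta}\ge0$ for all $\beta\in\bK_\eff$.
\end{assumption}

We work in the tube domain
\[
U_R=\{t\in\bL_\bC^\vee:\ \Re\pair{t}{\gamma^{\si,j}}<-R\ \text{ for all }\si\in\Si(n),\ j\notin\si\}.
\]
Throughout, $R>0$ is a sufficiently large constant depending only on the toric data. If $t=\sum_at_ap_a$ in a basis $p_a$ taken from the closed extended K\"ahler cone, then $t\in U_R$ as soon as all the $|e^{t_a}|$ are small enough.

\subsection{Twisted sectors and localization}
For $\beta\in\bK_\eff$, the element $(e^{2\pi\ii\beta_i})_i\in G$ determines a component $\cX_\beta$ of the inertia stack. It is the intersection of the $\cD_i$ with $\beta_i\notin\bZ$, and the age of $\cO(\cD_i)$ along it is the fractional part $\{\beta_i\}$. Let $\mathbf 1_{v(\beta)}$ be the unit class of the inverse component, so that the orbifold Poincar\'e pairing satisfies $(\alpha,\mathbf 1_{v(\beta)})=\int_{\cX_\beta}\alpha$.

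The fixed points of $\cX_\beta$ correspond to the $\si\in\Si(n)$ such that $\beta_j\in\bZ$ for all $j\notin\si$. The localization formula \cite{AB,Mei} reads as follows. If $f$ is holomorphic near $0\in\bC^r$ and $z\ne0$, then
\begin{equation}\label{eq:loc}
\int_{\cX_\beta}f\Bigl(\frac{\bar D_1}{z},\dots,\frac{\bar D_r}{z}\Bigr)
=\Biggl[\ \sum_{\si}\frac{f(s^\si)}{|G_\si|\prod_{i\in\si,\ \beta_i\in\bZ}zs_i^\si}\ \Biggr]_{s=0}.
\end{equation}
The sum runs over these fixed points, and it is regular at $s=0$.

\subsection{Gamma classes and central charges}
Let $z>0$. For $c\in\bZ^r$ put $\cL_c=\cO(\sum_ic_i\cD_i)$ and $h=\sum_ic_iD_i$. Every line bundle on $\cX$ has this form. With $u_i=\bar D_i/z$, the twisted Gamma class and Chern character restrict to $\cX_\beta$ as
\begin{equation}\label{eq:classes}
\tGamma(T\cX)=\prod_{i=1}^rz^{u_i-\{\beta_i\}}\,\Gamma(1-\{\beta_i\}+u_i),\qquad
\tch(\cL_c)=e^{2\pi\ii(\pair h\beta-\bar h/z)}.
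\end{equation}
The $I$-function is $I^\cX=\sum_{\beta\in\bK_\eff}I_\beta$, where
\[
I_\beta(t,z)=e^{\pair t\beta+\bar t/z}\prod_{i=1}^r
\frac{\prod_{a\le0,\ a\in\beta_i+\bZ}(\bar D_i+az)}{\prod_{a\le\beta_i,\ a\in\beta_i+\bZ}(\bar D_i+az)}\ \mathbf 1_{v(\beta)}.
\]
The A-model central charge is
\[
Z_A(\cL_c)(t)=\frac{z^n}{(2\pi\ii)^n}\sum_{\beta\in\bK_\eff}\bigl(\tGamma(T\cX)\,\tch(\cL_c),\,I_\beta(t,-z)\bigr).
\]
The variable $t$ enters $I_\beta(t,-z)$ only through $e^{\pair t\beta-\bar t/z}$. Comparing with \eqref{eq:classes} gives, term by term,
\begin{equation}\label{eq:shift}
Z_A(\cL_c)(t)=Z_A(\cO)(t+2\pi\ii\,h).
\end{equation}

\section{Mirror Landau--Ginzburg model}\label{sec:lg}

For $t\in\bL_\bC^\vee$, the universal cover of the mirror torus is
\[
\tcY_t=\Bigl\{x\in\bC^r:\ \sum_ix_iD_i=t\Bigr\},
\]
and the superpotential is $W=\sum_iX_i$ with $X_i=e^{x_i}$. We call a point $\ell\in\tcY_t$ a \emph{lift} of $t$. It identifies $\tcY_t$ with $M_\bC$ through $x_i=\ell_i+\pair y{b_i}$, and $W$ becomes
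\[
W_\ell(y)=\sum_{i=1}^re^{\ell_i+\pair y{b_i}}.
\]
Let $\Omega=dy_1\wedge\dots\wedge dy_n$ in a basis of $M$, and orient $M_\bR$ by $\Omega$. The B-model central charge of an $n$-cycle $F$ is
\[
Z_B(F)=\int_Fe^{-W/z}\,\Omega .
\]
Since $\Si$ is complete, $\max_i\pair y{b_i}$ is at least a positive multiple of $|y|$ on $M_\bR$. Hence $\sum_i|X_i|$ grows exponentially there.

\begin{lemma}\label{lem:polytope}
Let $t\in U_R$ and $\lambda\ge0$. The outer normal fan of the polytope
\[
P(\lambda)=\{y\in M_\bR:\ |X_i(y)|\le e^\lambda\ \text{ for }i=1,\dots,r\}
\]
is $\Si$. At the vertex $y_\si(\lambda)$ attached to $\si\in\Si(n)$ we have $\log|X_i|=\lambda$ for $i\in\si$, and
\begin{equation}\label{eq:vertex}
\log|X_j|-\lambda=\pair{\Re t-\lambda\hat\rho}{\gamma^{\si,j}}<-R\qquad(j\notin\si).
\end{equation}
\end{lemma}

\begin{proof}
Define $y_\si(\lambda)$ by the $n$ equations $\log|X_i|=\lambda$, $i\in\si$. Pairing the identity $\sum_i(\log|X_i|-\lambda)D_i=\Re t-\lambda\hat\rho$ with $\gamma^{\si,j}$ gives the equality in \eqref{eq:vertex}, and Assumption \ref{ass} gives the inequality. So $y_\si(\lambda)$ is a vertex of $P(\lambda)$ with normal cone $\si$. These cones cover $N_\bR$, so there are no other vertices.
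\end{proof}

We use Brion's formula \cite{Bri} in the following form (see also \cite{Bar,Law}). If a polytope $P\subset M_\bR$ has outer normal fan $\Si$ and vertices $y_\si$, then
\begin{equation}\label{eq:brion}
\int_Pe^{\pair y\xi}\,\Omega=\sum_{\si\in\Si(n)}\frac{e^{\pair{y_\si}{\xi}}}{|G_\si|\prod_{i\in\si}\xi_i^\si}
\end{equation}
for every $\xi\in N_\bC$ at which no denominator vanishes.

\section{B-model oscillatory integral over the real locus}\label{sec:integral}

We insert a character $e^{\pair ys}$ to keep the denominators away from zero, and remove it at the end by averaging over a circle. Let $g$ be a common denominator of the entries of all the $\gamma^{\si,j}$. Fix $s_0\in N_\bR$ with $0<|(s_0)^\si_i|<1/g$ for all $\si\in\Si(n)$ and $i\in\si$, and put $\cC=\{ws_0:w\in\bC,\ |w|=1\}$. There is then a $\delta>0$ such that
\begin{equation}\label{eq:dist}
\operatorname{dist}(s_i^\si-\beta_i,\bZ)\ge\delta\qquad(s\in\cC,\ i\in\si,\ \beta\in\bK_\eff).
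\end{equation}

For $\si\in\Si(n)$ and $\beta\in\bK_{\eff,\si}$, define
\begin{equation}\label{eq:T}
T_{\si,\beta}(s)=\frac{e^{\pair t\beta}z^{-\pair{\hat\rho}\beta}}{|G_\si|}
\prod_{j\notin\si}\frac{(-1)^{\beta_j}}{\beta_j!}\ \prod_{i\in\si}e^{(\log z-\ell_i)s_i^\si}\,\Gamma(s_i^\si-\beta_i).
\end{equation}
For an integer $d\ge1$, let $T^d_{\si,\beta}(s)$ be the same expression with $1/\beta_j!$ replaced by $\binom d{\beta_j}d^{-\beta_j}$ and with $\Gamma$ replaced by the function $\Gamma_d$ of \eqref{eq:gauss}. It vanishes unless $\beta_j\le d$ for all $j\notin\si$, and it tends to $T_{\si,\beta}(s)$ as $d\to\infty$.

\begin{proposition}\label{prop:B}
Let $t\in U_R$ and its lift $\ell$ be real, and let $s\in\cC$. For every integer $d\ge1/z$,
\begin{equation}\label{eq:finite}
\int_{P(\log(dz))}e^{\pair ys}\prod_{i=1}^r\Bigl(1-\frac{X_i}{dz}\Bigr)^d\,\Omega
=\sum_{\si\in\Si(n)}\ \sum_{\beta\in\bK_{\eff,\si}}T^d_{\si,\beta}(s).
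\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\int_{M_\bR}e^{\pair ys}e^{-W_\ell/z}\,\Omega=\sum_{\si\in\Si(n)}\ \sum_{\beta\in\bK_{\eff,\si}}T_{\si,\beta}(s).
\end{equation}
\end{proposition}

\begin{proof}
Expand the integrand of \eqref{eq:finite} as
\[
\sum_{m\in\{0,\dots,d\}^r}e^{\pair ys}\prod_{i=1}^r\binom d{m_i}\Bigl(-\frac{X_i}{dz}\Bigr)^{m_i}.
\]
The $m$-th term is a constant multiple of $e^{\pair y\xi}$, where $\xi=s+\sum_im_ib_i$. Given $\si$, put $\beta=\sum_{j\notin\si}m_j\gamma^{\si,j}$. Then $\beta_j=m_j$ for $j\notin\si$, and the relation $\sum_i\beta_ib_i=0$ gives
\[
\xi_i^\si=s_i^\si-\beta_i+m_i\qquad(i\in\si).
\]
These numbers are nonzero by \eqref{eq:dist}. By Lemma \ref{lem:polytope} we may therefore apply \eqref{eq:brion} to each term. The same lemma shows that at the vertex $y_\si$ we have $X_i/(dz)=1$ for $i\in\si$, and
\[
\prod_{j\notin\si}\Bigl(\frac{X_j}{dz}\Bigr)^{m_j}=e^{\pair t\beta}(dz)^{-\pair{\hat\rho}\beta},\qquad
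e^{\pair{y_\si}s}=\prod_{i\in\si}d^{\,s_i^\si}e^{(\log z-\ell_i)s_i^\si}.
\]
Write $d^{-\pair{\hat\rho}\beta}=\prod_{i=1}^rd^{-\beta_i}$. The total contribution of the pair $(\si,\beta)$ is then
\begin{multline*}
\frac{e^{\pair t\beta}z^{-\pair{\hat\rho}\beta}}{|G_\si|}\prod_{j\notin\si}(-1)^{\beta_j}\binom d{\beta_j}d^{-\beta_j}\\
\times\prod_{i\in\si}\Biggl(e^{(\log z-\ell_i)s_i^\si}\,d^{\,s_i^\si-\beta_i}\sum_{m_i=0}^d\binom d{m_i}\frac{(-1)^{m_i}}{s_i^\si-\beta_i+m_i}\Biggr),
\end{multline*}
which is $T^d_{\si,\beta}(s)$ by \eqref{eq:gauss}. This proves \eqref{eq:finite}.

Now let $d\to\infty$. The polytopes exhaust $M_\bR$, and $0\le\prod_i(1-X_i/(dz))^d\le e^{-W_\ell/z}$ on them, so dominated convergence applies on the left. It applies on the right by Lemma \ref{lem:dominate}. This gives \eqref{eq:limit}.
\end{proof}

The same terms appear in the A-model.

\begin{lemma}\label{lem:A}
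For every $\beta\in\bK_\eff$, the number $z^n\bigl(\tGamma(T\cX),I_\beta(t,-z)\bigr)$ is the mean over $\cC$ of
\[
T_\beta(s):=\sum_{\si:\ \beta\in\bK_{\eff,\si}}T_{\si,\beta}(s).
\]
\end{lemma}

\begin{proof}
By $\Gamma(\xi+1)=\xi\Gamma(\xi)$, the product of the $i$-th factors of $\tGamma(T\cX)$ and $I_\beta(t,-z)$ is
\[
f_i(u_i)=z^{u_i-\beta_i}\,\Gamma(u_i-\beta_i)\times
\begin{cases}u_i,&\beta_i\in\bZ,\\ 1/z,&\beta_i\notin\bZ.\end{cases}
\]
This function is holomorphic at $u_i=0$. Since $\bar t/z=\sum_i\ell_iu_i$, the number to be computed is $z^ne^{\pair t\beta}\int_{\cX_\beta}\prod_ie^{-\ell_iu_i}f_i(u_i)$. Apply \eqref{eq:loc} and consider a fixed point $\si$.

An index $j\notin\si$ contributes $f_j(0)$, which is $(-1/z)^{\beta_j}/\beta_j!$ if $\beta_j\ge0$ and is zero if $\beta_j<0$. Thus only the $\si$ with $\beta\in\bK_{\eff,\si}$ remain. An index $i\in\si$, together with its denominator $zs_i^\si$ when $\beta_i\in\bZ$, contributes
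\[
z^{-1}e^{-\ell_is_i^\si}z^{s_i^\si-\beta_i}\,\Gamma(s_i^\si-\beta_i).
\]
The $n$ factors $z^{-1}$ cancel $z^n$, and the term of $\si$ is $T_{\si,\beta}(s)$. Hence $T_\beta$ is regular at $0$, and $T_\beta(0)$ is the required number. By the choice of $s_0$, no summand of $T_\beta(ws_0)$ has a pole in $0<|w|\le1$. The mean value property finishes the proof.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $z>0$ and $c\in\bZ^r$. The series $Z_A(\cL_c)$ converges absolutely to a holomorphic function on $U_R$. Suppose that $c'\in\bR^r$ satisfies $|c_i'-c_i|<1/4$ for all $i$, and that $t\in U_R$ satisfies $\Im t=-2\pi\sum_ic_i'D_i$. Then
\[
Z_A(\cL_c)(t)=(2\pi\ii)^{-n}\,Z_B\bigl(\{x\in\tcY_t:\ \Im x=-2\pi c'\}\bigr).
\]
When $\Re t$ is unrestricted, the right side is the analytic continuation of the left.
\end{theorem}

\begin{proof}
Convergence and holomorphy follow from Lemma \ref{lem:A}, Lemma \ref{lem:dominate} and \eqref{eq:shift}. Average \eqref{eq:limit} over $\cC$. Its left side is entire in $s$, and its right side converges absolutely and uniformly on $\cC$. By Lemma \ref{lem:A} we obtain
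\begin{equation}\label{eq:real}
\int_{M_\bR}e^{-W_\ell/z}\,\Omega=(2\pi\ii)^n\,Z_A(\cO)(t)
\end{equation}
for real $\ell$ with $t=\sum_i\ell_iD_i\in U_R$.

On $M_\bR$ we have $\Re X_i=|X_i|\cos(\Im\ell_i)$. The integral in \eqref{eq:real} is therefore holomorphic on the tube $\{|\Im\ell_i|<\pi/2\text{ for all }i\}$. It is invariant under translation of $\ell$ by $M_\bR$, so it depends only on $t$. By the identity theorem, \eqref{eq:real} holds on the convex part of the tube lying over $U_R$, and it continues $Z_A(\cO)$ to the rest.

Finally, for $t$ as in the statement, choose a lift with $\Im\ell=-2\pi c'$. The cycle becomes $M_\bR$, and $W_\ell=W_{\ell+2\pi\ii c}$. The point $\ell+2\pi\ii\,c$ lies in the tube and lifts $t+2\pi\ii\,h$. Now apply \eqref{eq:real} and \eqref{eq:shift}.
\end{proof}

\section{The SYZ mirror cycles}\label{sec:cycles}

For $\theta\in\bR^r$ and cones $\tau\subset\kappa$ of $\Si$, let
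\[
Q_\kappa=\{m\in M_\bR:\ \pair m{b_i}\ge-\theta_i\ \text{ for }i\in\kappa\},
\]
and let $Q_{\kappa,\tau}$ be the face on which equality holds for $i\in\tau$. Consider the polyhedral chain
\begin{equation}\label{eq:S}
S(\theta)=\sum_{\kappa\in\Si}(-1)^{n-\dim\kappa}\sum_{\tau\subset\kappa}Q_{\kappa,\tau}\times(-\tau)
\qquad\text{in }M_\bR\times N_\bR .
\end{equation}
Identify $N_\bR$ with $M_\bR$ by an inner product, and orient each piece so that $(m,\nu)\mapsto m+\nu$ preserves orientation. The inner sum is the conormal cycle of $Q_\kappa$. This map takes it homeomorphically onto $M_\bR$, with inverse given by the nearest point projection to $Q_\kappa$. Hence $S(\theta)$ has no boundary.

For $c\in\bZ^r$, the cycle $S(c)$ is the SYZ mirror cycle of $\cL_c$, written $\widetilde S(-c)$ in \cite[Section 5]{AFW}. It is the characteristic cycle of the sheaf assigned to $\cL_c$ by the coherent-constructible correspondence \cite{FLTZ}. We use only the formula \eqref{eq:S}. The next proof is the polarization argument of Varchenko and Lawrence \cite{Var,Law}.

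\begin{lemma}\label{lem:S}
The coordinate $m$ is bounded on the support of $S(\theta)$, and the projection $S(\theta)\to N_\bR$ has degree one.
\end{lemma}

\begin{proof}
Fix $\tau$ and a point $m$ with $\pair m{b_i}=-\theta_i$ for $i\in\tau$. Put $\epsilon_i=1$ if $\pair m{b_i}\ge-\theta_i$, and $\epsilon_i=0$ otherwise. The coefficient of $\{m\}\times(-\tau)$ in \eqref{eq:S} is
\begin{equation}\label{eq:mult}
\sum_{\kappa\supset\tau}(-1)^{n-\dim\kappa}\prod_{i\in\kappa}\epsilon_i .
\end{equation}
Take a generic $\xi\in N_\bR$, and set $\si^-=\{i\in\si:\xi_i^\si<0\}$ for $\si\in\Si(n)$. A point in the relative interior of $\kappa$, pushed slightly in the direction $\xi$, enters exactly one maximal cone $\si$. This cone is characterized by $\si^-\subset\kappa\subset\si$. Grouping the terms of \eqref{eq:mult} by $\si$ gives
\[
\sum_{\si\in\Si(n),\ \si\supset\tau}\ \ \prod_{i\in\tau\cup\si^-}\epsilon_i\prod_{i\in\si\setminus(\tau\cup\si^-)}(\epsilon_i-1).
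\]
If the term of $\si$ is nonzero, then $\xi_i^\si(\pair m{b_i}+\theta_i)\le0$ for every $i\in\si$, and so $\pair m\xi\le-\sum_{i\in\si}\xi_i^\si\theta_i$. Thus every generic linear function of $m$ is bounded above on the support, which proves the first claim.

For the second, the only piece over the interior of $-\si$, for $\si$ maximal, is $\{\text{point}\}\times(-\si)$, and it has coefficient $+1$.
\end{proof}

To place $S(\theta)$ in the mirror we need a map from $N_\bR$ to $M_\bR$ under which the monomials of $\tau$ dominate along $-\tau$.

\begin{definition}\label{def:adapted}
Fix $t\in U_R$ and a lift $\ell$. A semialgebraic Lipschitz homeomorphism $\rho:N_\bR\to M_\bR$ is \emph{adapted} if, for $\nu$ outside a compact set, $|\rho(\nu)|/|\nu|$ is bounded below by a positive constant and
\begin{equation}\label{eq:adapted}
\sum_{j\notin\tau}|X_j(\rho(\nu))|\le\frac12\sum_{i\in\tau}|X_i(\rho(\nu))|\qquad\text{whenever }\tau\in\Si,\ \nu\in-\tau .
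\end{equation}
\end{definition}

Part (1) of the next lemma shows that the identification used in \cite[Lemma 5.2]{AFW} is adapted. Part (2), a variant of the barycentric construction given there, provides one under Assumption \ref{ass} alone.

\begin{lemma}\label{lem:rho}
Let $t\in U_R$, with $R\ge|\Si(n)|\log(2r)$.
\begin{enumerate}
\item A conical piecewise linear homeomorphism $\rho$ is adapted if
\[
\max_{i\in\tau}\pair{\rho(\nu)}{b_i}>\pair{\rho(\nu)}{b_j}\qquad(\tau\in\Si,\ 0\ne\nu\in-\tau,\ j\le r',\ j\notin\tau).
\]
\item An adapted homeomorphism always exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only \eqref{eq:adapted} needs proof. Let $\nu\in-\tau$ and $e^\lambda=\max_{i\in\tau}|X_i(\rho(\nu))|$. By homogeneity, as $\nu\to\infty$ we have $\lambda\to\infty$ and $|X_j|=o(e^\lambda)$ for $j\le r'$, $j\notin\tau$. By Lemma \ref{lem:polytope}, the first $r'$ inequalities already cut out $P(\lambda)$, so $\rho(\nu)\in P(\lambda)$ for large $\nu$. For $j>r'$, the bound $|X_j|\le e^{\lambda-R}$ holds at every vertex of $P(\lambda)$ by \eqref{eq:vertex}, and hence at $\rho(\nu)$. Since $re^{-R}<1/2$, this gives \eqref{eq:adapted}.

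(2) For a nonzero cone $\tau$ let $b_\tau=\sum_{i\in\tau}b_i$, and let $y_\tau(\lambda)$ be the average of the vertices $y_\si(\lambda)$ with $\si\supset\tau$. Every $\nu\ne0$ is uniquely of the form $-\lambda\sum_aw_ab_{\tau_a}$, where $\tau_1\subsetneq\tau_2\subsetneq\cdots$ is a chain of nonzero cones, $\lambda>0$, $w_a>0$ and $\sum_aw_a=1$. For $\lambda\ge1$ put
\[
\rho(\nu)=\sum_aw_a\,y_{\tau_a}(\lambda).
\]
This maps each level set of $\lambda$ homeomorphically onto $\partial P(\lambda)$, matching the barycentric subdivisions. Extend it over $\lambda\le1$ by coning from an interior point of $P(1)$. The result is a semialgebraic homeomorphism, and it is Lipschitz because each $y_\tau(\lambda)$ is affine in $\lambda$. The ratio $|\rho(\nu)|/|\nu|$ is bounded below at infinity because $\rho(\nu)\in\partial P(\lambda)$.

If $\nu\in-\tau$ and $\lambda\ge1$, then all the $\tau_a$ lie in $\tau$, and $|X_i(\rho(\nu))|=e^\lambda$ for $i\in\tau_1$. For $j\notin\tau$, each $\tau_a$ lies in a maximal cone that omits $j$. Averaging \eqref{eq:vertex} therefore gives $\log|X_j(\rho(\nu))|\le\lambda-R/|\Si(n)|$, and \eqref{eq:adapted} follows.
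\end{proof}

\begin{definition}\label{def:cycle}
Let $c\in\bZ^r$ and $t\in U_R$, with a lift $\ell$ and an adapted $\rho$. The cycle $\fP_c(t)$ in $\tcY_t\cong M_\bC$ is the image of $S(c+\Im\ell/2\pi)$ under
\[
(m,\nu)\longmapsto y=\rho(\nu)+2\pi\ii\,m .
\]
If $\rho$ reverses orientation, we reverse the orientation of $S$, so that $(m,\nu)\mapsto\rho(\nu)$ always has degree one.
\end{definition}

For real $\ell$, this is the image of the SYZ cycle $S(c)$.

\begin{remark}
The formulas printed in \cite{AFW} for the flat contour and for $\fP_c(t)$ carry the opposite sign in front of $\Im t$. We use the sign that is consistent with the definition of $\tch$, as \eqref{eq:shift} shows. It is also the sign for which $X_i>0$, $i\in\tau$, on the pieces over $-\tau$, which is the property used there. The SYZ cycle for real $t$ is not affected.
\end{remark}

\begin{theorem}\label{thm:syz}
Let $z>0$, $c\in\bZ^r$ and $t\in U_R$. For every lift $\ell$ and every adapted $\rho$, the function $\Re W$ tends to $+\infty$ along $\fP_c(t)$, the integral $Z_B(\fP_c(t))$ converges absolutely, and
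\[
Z_A(\cL_c)(t)=(2\pi\ii)^{-n}\,Z_B(\fP_c(t)).
\]
\end{theorem}

\begin{proof}
Put $\theta=c+\Im\ell/2\pi$ and $S=S(\theta)$. For $\zeta\in\bC$ define
\[
\ell(\zeta)=\Re\ell+2\pi\zeta\theta,\qquad t(\zeta)=\sum_i\ell_i(\zeta)D_i,\qquad\Phi_\zeta(m,\nu)=\rho(\nu)+2\pi\zeta m,
\]
and consider
\[
E(\zeta)=\int_S\Phi_\zeta^*\bigl(e^{-W_{\ell(\zeta)}/z}\,\Omega\bigr).
\]
Since $\ell(\ii)=\ell+2\pi\ii\,c$, we have $W_{\ell(\ii)}=W_\ell$. Hence
\begin{equation}\label{eq:at-i}
E(\ii)=Z_B(\fP_c(t)),\qquad t(\ii)=t+2\pi\ii\,h .
\end{equation}

The $j$-th monomial of $W_{\ell(\zeta)}\circ\Phi_\zeta$ is
\[
|X_j(\rho(\nu))|\cdot e^{2\pi\zeta(\theta_j+\pair m{b_j})}.
\]
On a piece of $S$ over $-\tau$, the second factor equals $1$ for $j\in\tau$. By Lemma \ref{lem:S}, there is an $\varepsilon>0$ such that this factor has modulus at most $3/2$ on $S$, for every $j$, when $|\Re\zeta|<\varepsilon$. For such $\zeta$ and large $\nu$, inequality \eqref{eq:adapted} gives
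\[
\Re\bigl(W_{\ell(\zeta)}\circ\Phi_\zeta\bigr)\ \ge\ \frac14\sum_{i\in\tau}|X_i(\rho(\nu))|\ \ge\ \frac16\sum_{i=1}^r|X_i(\rho(\nu))| ,
\]
and the last sum grows exponentially in $|\nu|$. Since $\rho$ is Lipschitz, $\Phi_\zeta^*\Omega$ is a polynomial in $\zeta$ with bounded coefficients. So $E$ converges absolutely and is holomorphic on the strip $|\Re\zeta|<\varepsilon$. Taking $\zeta=\ii$ proves the first two assertions. Decrease $\varepsilon$ so that $t(\zeta)\in U_R$ throughout the strip.

For real $\zeta$, the map $\Phi_\zeta$ takes values in $M_\bR$. Since $m$ is bounded on $S$, it is properly homotopic to $\Phi_0$, and so has degree one. The change of variables formula and \eqref{eq:real} give
\[
E(\zeta)=\int_{M_\bR}e^{-W_{\ell(\zeta)}/z}\,\Omega=(2\pi\ii)^n\,Z_A(\cO)(t(\zeta))\qquad(-\varepsilon<\zeta<\varepsilon).
\]
The two outer expressions are holomorphic on the strip, so they agree at $\zeta=\ii$. The theorem now follows from \eqref{eq:at-i} and \eqref{eq:shift}.
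\end{proof}

\appendix

\section{Convergence of the vertex sums}\label{app}

\begin{lemma}\label{lem:dominate}
If $R$ is large enough in terms of the toric data, then for all $t\in U_R$ and $z>0$ the series
\[
\sum_{\si\in\Si(n)}\ \sum_{\beta\in\bK_{\eff,\si}}\ \sup_{d\ge1,\ s\in\cC}\bigl|T^d_{\si,\beta}(s)\bigr|
\]
converges, locally uniformly in the lift $\ell$. Its terms also bound $|T_{\si,\beta}(s)|$ on $\cC$.
\end{lemma}

\begin{proof}
Fix $\si$ and $\beta$, and put $\mu=\max(1,\max_{j\notin\si}\beta_j)$. We may assume $\mu\le d$, since otherwise $T^d_{\si,\beta}=0$. For $j\notin\si$,
\begin{equation}\label{eq:bound1}
\binom d{\beta_j}d^{-\beta_j}\le\frac1{\beta_j!}\le e^\mu\mu^{-\beta_j}.
\end{equation}

For $\Re\xi>0$, expanding the integrand shows that $\Gamma_d(\xi)=\int_0^d(1-X/d)^dX^{\xi-1}\,dX$. Substitute $X=\mu u$ and split the integral at $u=1$:
\[
\mu^{-\xi}\,\Gamma_d(\xi)=\sum_{m=0}^d\binom dm\frac{(-\mu/d)^m}{\xi+m}+\int_1^{d/\mu}\Bigl(1-\frac{\mu u}d\Bigr)^du^{\xi-1}\,du .
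\]
Both sides are meromorphic, so this holds for all $\xi\notin\bZ$. Take $\xi=s_i^\si-\beta_i$ with $i\in\si$ and $s\in\cC$. By \eqref{eq:dist}, the sum has modulus at most $e^\mu/\delta$. Since $\beta_i$ is a fixed linear combination of the $\beta_j$ with $j\notin\si$, we have $|\xi|\le A\mu$ for a constant $A$. The integral therefore has modulus at most
\[
\int_1^\infty(e^{-u}u^A)^\mu\,du\le B^\mu\int_1^\infty u^{-2}\,du=B^\mu,\qquad B=\max_{u\ge1}e^{-u}u^{A+2}.
\]
As $|\mu^{s_i^\si}|\le\mu\le e^\mu$, there is a constant $C_0$ with
\begin{equation}\label{eq:bound2}
|\Gamma_d(s_i^\si-\beta_i)|\le C_0^\mu\,\mu^{-\beta_i}.
\end{equation}

Multiplying \eqref{eq:bound1} and \eqref{eq:bound2} over all indices gives
\[
|T^d_{\si,\beta}(s)|\le K\,C^\mu\,e^{\Re\pair t\beta}\,(z\mu)^{-\pair{\hat\rho}\beta}.
\]
Here $K$ is locally bounded in $(\ell,z)$, and $C$ depends only on the toric data and the fixed vector $s_0$. All but finitely many $\beta$ satisfy $\beta\ne0$ and $z\mu\ge1$. For these, $\Re\pair t\beta\le-R\mu$, and the last factor is at most $1$ by Assumption \ref{ass}. So the term is at most $K(Ce^{-R})^\mu$. For each $\si$ there are at most $(\mu+1)^{r-n}$ classes $\beta$ with a given $\mu$, and the series converges when $R>\log C$. The last assertion follows by letting $d\to\infty$.
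\end{proof}

\end{document}
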